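\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Termination with scaling for generalized pairs]{Termination with Scaling for Log Canonical\\ Generalized Pairs with Arbitrary Nef Part}
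\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,B+M)$ be a log canonical generalized pair, assumed neither NQC nor $\Q$-factorial. We show that \emph{every} $(K_X+B+M)$-MMP with scaling of an ample divisor terminates as soon as $(X,B+M)$ has a minimal model in the sense of Birkar-Shokurov or $K_X+B+M$ is not pseudo-effective. The proof rests on a criterion valid for any MMP, with or without scaling: it is finite if and only if the log canonical thresholds of the transforms of an ample divisor stay away from zero. We also prove that all MMPs terminate after adding an ample divisor to $K_X+B+M$, and we characterize the existence of a minimal model by a Lipschitz estimate for asymptotic orders of vanishing.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Generalized pairs, defined by Birkar and Zhang \cite{BZ16}, carry a nef $\R$-divisor on a higher model in addition to a boundary. They arise whenever one applies the canonical bundle formula or subadjunction. Most of their minimal model theory was built under the NQC condition of Han and Li \cite{HanLi22}, which requires the nef part to be a non-negative combination of nef Cartier divisors. This condition gives access to Shokurov polytopes and to ACC theorems, but it excludes, for instance, every irrational extremal ray of a nef cone.

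The foundations of the Minimal Model Program (MMP) no longer depend on this condition. For arbitrary log canonical generalized pairs, the Cone and Contraction theorems are due to Chen, Han, Liu and Xie \cite{CHLX23}, and the existence of flips to Hu and Liu \cite{HuLiu26}. An MMP can therefore always be run, and the question is whether it stops.

Building on \cite{HH20,LT22}, Tsakanikas and Xie \cite[Theorem A]{TX23} proved that \emph{some} MMP with scaling of a given ample divisor terminates for an \emph{NQC} log canonical generalized pair which has a minimal model in the sense of Birkar-Shokurov or is not pseudo-effective. Much has been proved since. Hashizume \cite{Has26} showed that every MMP terminates for a projective klt pair with big boundary. Minimal models and Mori fiber spaces of projective log canonical generalized pairs with rational data were constructed in \cite{OAI26}. For usual log canonical pairs, Hu and Huang \cite{HuHuang26} proved that every MMP terminates if the boundary contains an ample divisor, and deduced that every MMP with scaling of an ample divisor terminates.

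Our main result removes the NQC condition from \cite[Theorem A]{TX23}, replaces ``some'' by ``every'', and allows more general scaling divisors. We call an $\R$-Cartier divisor $C$ \emph{admissible} for a log canonical generalized pair $(X/Z,B+M)$ if $C\sim_{\R,Z}A+G$, where $A$ is ample over $Z$ and $G\geq0$ contains no lc center of $(X,B+M)$ in its support. Ample divisors are always admissible, and in the klt case so are all big $\R$-Cartier divisors.

\begin{thmA}[= Theorem \ref{thm:main}]\label{A}
Let $(X/Z,B+M)$ be a log canonical generalized pair, not necessarily NQC or $\Q$-factorial. Suppose that one of the following holds:
\begin{enumerate}[\normalfont (a)]
\item $(X,B+M)$ has a minimal model, or just a weak canonical model, in the sense of Birkar-Shokurov over $Z$;
\item $K_X+B+M$ is not pseudo-effective over $Z$.
\end{enumerate}
Let $C$ be an admissible divisor, for example one that is ample over $Z$, such that $K_X+B+M+C$ is nef over $Z$. Then a $(K_X+B+M)$-MMP over $Z$ with scaling of $C$ can be run, every such MMP terminates, and there are only finitely many of them.

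In particular, $(X,B+M)$ has a minimal model over $Z$ in the usual sense in case {\normalfont(a)}, and a Mori fiber space over $Z$ in case {\normalfont(b)}.
\end{thmA}

The assumption that (a) or (b) holds is also necessary, since it follows from the termination of a single MMP.

The proof goes through a termination criterion which involves no scaling. In its statement the ample divisor $A$ is added to the nef part. When $A$ is very ample, $\tau_i$ is the log canonical threshold of the transform of the linear system $|A|$.

\begin{thmA}[= Corollary \ref{cor:criterion}]\label{B}
Let $(X/Z,B+M)$ be a log canonical generalized pair, let $A$ be ample over $Z$, and let $X=X_0\dashrightarrow X_1\dashrightarrow\cdots$ be any sequence of steps of a $(K_X+B+M)$-MMP over $Z$. Set
\[ \tau_i:=\sup\{t\geq0\mid (X_i,B_i+M_i+tA_i)\text{ is log canonical}\}. \]
Then the sequence is finite if and only if $\inf_i\tau_i>0$.
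\end{thmA}

The same argument treats polarized generalized pairs.

\begin{thmA}[= Theorem \ref{thm:polarized}]\label{C}
Let $(X/Z,B+M)$ be a log canonical generalized pair and let $A$ be ample over $Z$. Then every $(K_X+B+M+A)$-MMP over $Z$ terminates, with a good minimal model or a Mori fiber space, and there are only finitely many such MMPs.
\end{thmA}

This strengthens \cite[Theorem F]{TX23} and extends \cite[Theorem 1.1]{HuHuang26} from pairs to all generalized pairs. For $\Q$-factorial $X$ it reduces to the latter result by \cite[Theorem 1.5]{HuLiu26}; we need it without that assumption.

If the nef part is NQC, then the recently proved existence of minimal models shows that (a) or (b) always holds. This is the only place where we use that existence theorem.

\begin{corA}[= Corollary \ref{cor:NQC}]\label{D}
For an NQC log canonical generalized pair $(X/Z,B+M)$, every $(K_X+B+M)$-MMP over $Z$ with scaling of an admissible divisor terminates.
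\end{corA}

In the projective NQC case, the existence of a minimal model is equivalent to that of a birational Nakayama-Zariski decomposition with NQC positive part \cite[Theorem I]{TX23}. We obtain a substitute for arbitrary nef parts. Below, $\sigma_E$ is the asymptotic order of vanishing over $Z$ and $a(E,X,B+M)$ is the log discrepancy.

\begin{thmA}[= Theorem \ref{thm:Lipschitz}]\label{E}
Let $(X/Z,B+M)$ be a log canonical generalized pair such that $D:=K_X+B+M$ is pseudo-effective over $Z$, and let $A$ be ample over $Z$. Then $(X,B+M)$ has a minimal model over $Z$ if and only if there are $c,t_0>0$ such that
\[ \sigma_E(D)-\sigma_E(D+tA)\leq ct\big(a(E,X,B+M)+\sigma_E(D+tA)\big) \]
for all prime divisors $E$ over $X$ and all $t\in(0,t_0]$.
\end{thmA}

We now describe the proofs and what they owe to earlier work. The klt case of Theorem \ref{B} is reduced in Section \ref{sec:klt} to termination for klt pairs with big boundary. The reduction uses the local volume estimate of Han, Qi and Zhuang \cite{HQZ25} and Hashizume's idea of proving that the extremal rays define only finitely many linear forms. Over a point, this case is closely related to \cite[Theorem 1.3]{Has26}. We pass from klt to log canonical singularities by restricting the MMP to finite covers of lc centers, as Hu and Huang do for usual pairs \cite[Sections 3 and 4]{HuHuang26}.

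Two ingredients of their argument are unavailable for an arbitrary nef part, and replacing them is the main new work here. The first is the descending chain condition for the boundary coefficients on an lc center, which comes from the ACC for lc thresholds. We show instead that the coefficient of a given divisor is determined by a linear form on $N^1(X/Z)_\R$ which lies in a bounded subset of a lattice. The lattice comes from the index of a plt surface singularity, a tool also used for special termination in \cite{HuLiu26}. The second is Birkar's theorem \cite[Theorem 4.1(iii)]{Bir12} on MMPs whose scaling numbers tend to zero, whose proof needs Shokurov polytopes. In its place we use a minimal model to bound the thresholds $\tau_i$ from below, and then apply Theorem \ref{B}.

We do not prove the termination of flips in general. Every $(K_X+B+M)$-MMP is formally an MMP with scaling of $-(K_X+B+M)$, so Corollary \ref{D} with no condition on the scaling divisor would be exactly that conjecture.

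\section{Preliminaries}

The ground field is $\C$. Varieties, other than subvarieties of a given one, are normal and quasi-projective, and $X/Z$ means that $X$ is projective over $Z$. Divisors have real coefficients. \emph{Positivity, numerical equivalence, birational models and MMPs are taken over $Z$, unless another base is named.} A divisor is big if it is $\R$-linearly equivalent over $Z$ to the sum of an ample and an effective divisor.

\subsection{Divisors on birational models}

An $\R$-Cartier divisor $L$ on $X$ defines by pullback a b-divisor $\ov L$, whose coefficient at a prime divisor $E$ over $X$ is written $\mult_EL$. A b-divisor is \emph{nef} if it is defined by a nef divisor on some model. We use the Negativity lemma \cite[Lemma 3.39]{KM98} in the following form: if $\mathbf N$ is a nef b-divisor and $L$ is $\R$-Cartier on a model $Y$, then
\begin{equation}\label{eq:neg}
\mathbf N_Y\leq L\quad\Longrightarrow\quad \mathbf N\leq\ov L .
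\end{equation}

Let $Y$ be a model of $X$, and denote by $L_Y$ the trace of $\ov L$ on $Y$. If $X\dashrightarrow Y$ is a birational contraction, this is the pushforward of $L$. Suppose that $L_Y$ is $\R$-Cartier for every $\R$-Cartier divisor $L$ on $X$, and put
\[ \delta_Y(E,L):=\mult_EL_Y-\mult_EL . \]
This is linear in $L$, and
\begin{equation}\label{eq:delta}
\delta_Y(E,N)\geq0\ \text{ if $N$ is nef},\qquad \delta_Y(E,G)\geq-\mult_EG\ \text{ if } G\geq0 .
\end{equation}
The first inequality follows from \eqref{eq:neg}. It shows that $\delta_Y(E,\cdot)$ vanishes on numerically trivial divisors, so it is a linear form on $N^1(X/Z)_\R$.

\subsection{Generalized pairs}

A \emph{generalized pair}, or \emph{g-pair}, $(X/Z,B+M)$ consists of a variety $X/Z$, a divisor $B\geq0$ and a nef b-divisor $\mathbf M$ with trace $M$ on $X$, such that $K_X+B+M$ is $\R$-Cartier. On a log resolution $f\colon W\to X$ we always require $\mathbf M=\ov{M_W}$. The \emph{crepant boundary} $B_W$ is defined by $K_W+B_W+M_W=f^*(K_X+B+M)$, and the \emph{log discrepancy} of a prime divisor $E$ on $W$ is
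\[ a(E,X,B+M):=1-\mult_EB_W . \]
The g-pair is \emph{lc} (resp.\ \emph{klt}) if all log discrepancies are $\geq0$ (resp.\ $>0$). An \emph{lc place} is a divisor with log discrepancy $0$, and its center on $X$ is an \emph{lc center}. For dlt g-pairs see \cite{HanLi22}. If $(X,B+M)$ is $\Q$-factorial dlt, then the components of $\lfloor B\rfloor$ are normal and $(X,B-\lfloor B\rfloor+M)$ is klt. The MMP preserves the class of $\Q$-factorial dlt g-pairs.

The following facts are read off from a log resolution; for (ii) use \cite[Proposition 2.36]{KM98}.

\begin{lem}\label{lem:basic}
Let $(X,B+M)$ be an lc g-pair. It has finitely many lc centers, and:
\begin{enumerate}[\normalfont (i)]
\item if $G\geq0$ is $\R$-Cartier and $\Supp G$ contains no lc center, then there is $c>0$ with $\mult_EG\leq c\,a(E,X,B+M)$ for all $E$;
\item only finitely many prime divisors over $X$ have log discrepancy $<1$ and a center not contained in any lc center.
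\end{enumerate}
\end{lem}

We need a small addition to the usual construction of dlt blow-ups.

\begin{lem}\label{lem:dlt}
Let $(X/Z,B+M)$ be an lc g-pair and let $f\colon W\to X$ be a log resolution. There is a birational contraction $W\dashrightarrow Y$ over $X$ with the following properties.
\begin{enumerate}[\normalfont (i)]
\item The crepant g-pair $(Y,B_Y+M_Y)$ is $\Q$-factorial dlt, and the exceptional divisors of $Y\to X$ are exactly the $f$-exceptional lc places.
\item For every divisor $L$ on $W$ there is $c>0$ such that $\delta_Y(E,L)\leq c\,a(E,X,B+M)$ for all $E$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Gamma$ be the sum of $f_*^{-1}B$ and the reduced exceptional divisor. Then $K_W+\Gamma+M_W=f^*(K_X+B+M)+F$, where $F\geq0$ is supported on the exceptional divisors which are not lc places. A $(K_W+\Gamma+M_W)$-MMP over $X$ with scaling of an ample divisor terminates and contracts exactly the components of $F$; see the proofs of \cite[Lemma 4.5]{BZ16} and \cite[Proposition 3.10]{HanLi22}. Its last model $Y$ satisfies (i).

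For (ii), write $L=N-N'$ with $N$ and $N'$ ample. For small $\varepsilon>0$, the finitely many steps above are also steps of an MMP for the lc g-pair with boundary $\Gamma$ and nef part $\mathbf M+\varepsilon\ov N$. Its image on $Y$ is thus lc, which means that $\varepsilon\delta_Y(E,N)\leq a(E,X,B+M)$ for all $E$. Finally, $\delta_Y(E,L)\leq\delta_Y(E,N)$ by \eqref{eq:delta}.
\end{proof}

The canonical bundle formula holds for arbitrary nef parts by \cite[Section 11]{CHLX23}; see also \cite{Has26b}.

\begin{thm}\label{thm:cbf}
Let $(Q/Z,B_Q+M_Q)$ be an lc g-pair and let $g\colon Q\to S$ be a projective surjective morphism over $Z$ with connected fibers and $\dim S>0$. Assume that $K_Q+B_Q+M_Q\sim_\R g^*L$ for an $\R$-Cartier divisor $L$ on $S$. Then there is a g-pair $(S/Z,B_S+J)$ with $K_S+B_S+J\sim_\R L$ such that, for every prime divisor $P$ over $S$,
\[ a(P,S,B_S+J)=\min_{P'}\frac{a(P',Q,B_Q+M_Q)}{m(P')} . \]
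Here $P'$ runs over the prime divisors over $Q$ with $\ord_{P'}|_{\C(S)}=m(P')\ord_P$ and $m(P')\geq1$.
\end{thm}

The minimum is the lc threshold of the pullback of $P$ over the generic point of $P$, so the formula just says that the boundary b-divisor is the discriminant.

\subsection{Minimal models}

We follow \cite[Subsection 2.2]{TX23}. Let $(X/Z,B+M)$ be an lc g-pair. Let $(Y/Z,B_Y+M_Y)$ be a g-pair on a birational model, with the same nef part, where $B_Y$ is the strict transform of $B$ plus all prime divisors exceptional over $X$. It is a \emph{weak canonical model in the sense of Birkar-Shokurov} if $K_Y+B_Y+M_Y$ is nef and
\[ a(F,X,B+M)\leq a(F,Y,B_Y+M_Y) \]
for all prime divisors $F$ on $X$ exceptional over $Y$. Suppose that these inequalities are strict. Then it is a \emph{minimal model in the sense of Birkar-Shokurov} if $Y$ is $\Q$-factorial. It is a \emph{minimal model} if $X\dashrightarrow Y$ is a birational contraction and $Y$ is $\Q$-factorial whenever $X$ is. A minimal model is \emph{good} if $K_Y+B_Y+M_Y$ is semi-ample.

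\begin{lem}\label{lem:model}
Let $(X/Z,B+M)$ be an lc g-pair with a weak canonical model in the sense of Birkar-Shokurov, and set $D:=K_X+B+M$. Then there is a $\Q$-factorial model $Y$ of $X$ such that:
\begin{enumerate}[\normalfont (i)]
\item the trace $D_Y$ of $\ov D$ is nef and $\ov{D_Y}\leq\ov D$;
\item with $a_Y(E):=a(E,X,B+M)-\delta_Y(E,D)$, for every $\R$-Cartier divisor $L$ on $X$ there is $c>0$ such that $\delta_Y(E,L)\leq c\,a_Y(E)$ for all $E$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(Y',B'+M')$ be the given model and $D':=K_{Y'}+B'+M'$. The trace of $\ov{D'}$ on $X$ is at most $D$, so $\ov{D'}\leq\ov D$ by \eqref{eq:neg}. In other words,
\[ 0\leq a(E,X,B+M)\leq a(E,Y',B'+M')\quad\text{for all }E. \]
The two log discrepancies thus agree at the lc places of $(Y',B'+M')$. By the definition of $B'$, they then agree at all prime divisors on $Y'$. Apply Lemma \ref{lem:dlt} to a log resolution of $(Y',B'+M')$ which dominates $X$. Every prime divisor on the resulting model $Y$ is of one of these two kinds, so $D_Y$ is the pullback of $D'$. This gives (i) and $a_Y(E)=a(E,Y',B'+M')$, and (ii) is Lemma \ref{lem:dlt}(ii).
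\end{proof}

\subsection{The MMP for generalized pairs}\label{ss:mmp}

The next statement collects \cite[Theorems A and 2.1.1]{CHLX23} and \cite[Theorems 1.1--1.3]{HuLiu26}.

\begin{thm}\label{thm:foundations}
Let $(X/Z,B+M)$ be an lc g-pair of dimension $n$, set $D:=K_X+B+M$, and let $A$ be ample.
\begin{enumerate}[\normalfont (i)]
\item There are finitely many $(D+A)$-negative extremal rays of $\ov{\mathrm{NE}}(X/Z)$. They generate this cone together with its part on which $D+A\geq0$. Every $D$-negative extremal ray is spanned by a curve $\ell$ with $D\cdot\ell\geq-2n$.
\item Every $D$-negative extremal ray has a contraction $\theta\colon X\to V$, and line bundles of degree zero on the ray descend to $V$. If $\theta$ is birational, there is a unique small projective birational morphism $X^+\to V$, possibly an isomorphism, such that the transform of $D$ on $X^+$ is $\R$-Cartier and ample over $V$.
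\item If $D+A$ is nef, then it is semi-ample.
\end{enumerate}
\end{thm}

The diagram $X\to V\leftarrow X^+$ is a \emph{step} of a $D$-MMP. An MMP which terminates ends with a minimal model or a Mori fiber space. For a sequence of steps
\[ X=X_0\dashrightarrow X_1\dashrightarrow\cdots,\qquad X_i\xrightarrow{\ \theta_i\ }V_i\xleftarrow{\ \theta_i^+\ }X_{i+1}, \]
we put $\Sigma_i:=\theta_i(\Exc\theta_i)$ and write $L_i$ for the pushforward to $X_i$ of a divisor $L$ on $X$.

\begin{lem}\label{lem:step}
With this notation the following hold.
\begin{enumerate}[\normalfont (i)]
\item If $L$ is $\R$-Cartier, then so is every $L_i$. There is a linear form $\gamma_i$ on $N^1(X/Z)_\R$ such that
\[ L_i\sim_{\R,V_i}\gamma_i(L)D_i\qquad\text{and}\qquad \ov{L_{i+1}}-\ov{L_i}=\gamma_i(L)\big(\ov{D_{i+1}}-\ov{D_i}\big). \]
\item Both $\theta_i$ and $\theta_i^+$ are isomorphisms over $V_i\setminus\Sigma_i$. On any model dominating $X_i$ and $X_{i+1}$, the trace of $\ov{D_i}-\ov{D_{i+1}}$ is effective and its support is the full preimage of $\Sigma_i$.
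\item The lc centers of $(X_{i+1},B_{i+1}+M_{i+1})$ are the strict transforms of those lc centers of $(X_i,B_i+M_i)$ which are not contained in $\Exc\theta_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By induction $L_i$ is $\R$-Cartier. Choose $\gamma_i(L)$ so that $L_i-\gamma_i(L)D_i$ has degree zero on the contracted ray. Since the ray is spanned by a curve, this divisor is a real combination of Cartier divisors of degree zero on it. It is therefore $\R$-linearly equivalent to a pullback from $V_i$, and its transform on $X_{i+1}$ defines the same b-divisor. The formulas follow. If $L\equiv0$, then $\ov{L_i}=\ov L$ by \eqref{eq:delta}, so $\gamma_i(L)=0$.

(ii) Over $V_i\setminus\Sigma_i$ the divisor $D_{i+1}$ is both relatively ample and a pullback, so $\theta_i^+$ is an isomorphism there. Let $F$ be the trace in question. It is exceptional over $V_i$ and $-F$ is nef over $V_i$. By \cite[Lemma 3.39]{KM98}, $F\geq0$ and each fiber over $V_i$ is contained in $\Supp F$ or disjoint from it. A fiber over a point of $\Sigma_i$ contains a curve which is not contracted on $X_i$, and $F$ is negative on this curve.

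(iii) By (ii), log discrepancies do not decrease, and they increase exactly for the divisors whose center lies over $\Sigma_i$.
\end{proof}

We set $\delta_i:=\delta_{X_i}$ and $a_i(E):=a(E,X_i,B_i+M_i)$. If $N$ is nef on $X$, then $(X_i,B_i+M_i+N_i)$ always denotes the g-pair with boundary $B_i$ and nef part $\mathbf M+\ov N$. Directly from the definitions,
\begin{equation}\label{eq:discrepancy}
a(E,X_i,B_i+M_i+N_i)=a_0(E)-\delta_i(E,K_X+B+M+N)=a_i(E)-\delta_i(E,N).
\end{equation}

The termination result on which we build is the following.

\begin{thm}[Hashizume, Hu--Huang]\label{thm:big}
If $(X/Z,B+M)$ is a $\Q$-factorial klt g-pair and $B+M$ is big, then every $(K_X+B+M)$-MMP terminates.
\end{thm}

\begin{proof}
By \cite[Lemma 2.16(1)]{HuLiu26} we have $K_X+B+M\sim_{\R,Z}K_X+\Delta$ for a klt pair $(X,\Delta)$ whose boundary contains an effective ample divisor. For such a pair every MMP over $Z$ terminates, by \cite[Theorem 1.1]{Has26} if $Z$ is a point and by \cite[Theorem 1.1]{HuHuang26} in general.
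\end{proof}

Suppose that $C$ is $\R$-Cartier and $D+C$ is nef. A $D$-MMP is \emph{with scaling of $C$} if the ray contracted on $X_i$ is trivial for $D_i+\lambda_iC_i$, where
\[ \lambda_i:=\inf\{t\geq0\mid D_i+tC_i\text{ is nef}\}. \]
The $\lambda_i$ are non-increasing, and $\lambda_i>0$ unless $D_i$ is nef. Since $\gamma_j(D+tC)=1-t/\lambda_j$, Lemma \ref{lem:step} gives
\begin{equation}\label{eq:scaling}
\ov{D_i+tC_i}\leq\ov{D+tC}\qquad\text{whenever } 0\leq t\leq\lambda_j\text{ for all }j<i.
\end{equation}

\begin{lem}\label{lem:admissible}
Let $C$ be admissible for the lc g-pair $(X/Z,B+M)$.
\begin{enumerate}[\normalfont (i)]
\item On every model $X_i$ of a $D$-MMP, the divisor $C_i$ is admissible for $(X_i,B_i+M_i)$.
\item If $D+C$ is nef, then a $D$-MMP with scaling of $C$ can be run, and at each stage there are only finitely many choices of an extremal ray.
\end{enumerate}
\end{lem}

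\begin{proof}
Write $C\sim_{\R,Z}A+G$ as in the definition.

(i) By Lemma \ref{lem:step}, the map $X_i\dashrightarrow X$ is an isomorphism at the generic points of the lc centers, and it sends them to generic points of lc centers of $(X,B+M)$. Let $H$ be a general very ample divisor on $X_i$, with strict transform $H'$ on $X$. For a sufficiently ample Cartier divisor $H''$ on $X$, the sheaf $\OO_X(H''-H')$ is globally generated. Hence $H''\sim H'+G'$ with $G'\geq0$ avoiding these finitely many points. For small $\varepsilon>0$ we have $A-\varepsilon H''\sim_{\R,Z}A'$, with $A'\geq0$ avoiding them too. Then $C_i\sim_{\R,Z}\varepsilon H+(\varepsilon G'+A'+G)_i$ has the required form.

(ii) By (i) it is enough to consider the first stage, with $\lambda:=\lambda_0>0$. Choose $0<\varepsilon<\lambda$ such that $(X,B+\varepsilon G+M)$ is lc. Theorem \ref{thm:foundations}(i) applies to $D+\varepsilon C$; let $\xi_1,\dots,\xi_k$ be its negative extremal rays. For $t\in[\varepsilon,\lambda]$, the divisor $D+tC$ is non-negative on the part of the cone where $D+\varepsilon C\geq0$. By the minimality of $\lambda$, the divisor $D+\lambda C$ vanishes on some $\xi_j$, and then $D\cdot\xi_j<0$. Conversely, every $D$-negative extremal ray on which $D+\lambda C$ vanishes is one of the $\xi_j$.
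\end{proof}

\section{A termination criterion in the klt case}\label{sec:klt}

We first prove Theorem \ref{B} for $\Q$-factorial klt g-pairs, with a big divisor in place of an ample one. Step 1 below adapts an argument of \cite{HQZ25}, and Step 2 one of \cite[Section 3]{Has26}.

\begin{prop}\label{prop:klt}
Let $(X/Z,B+M)$ be a $\Q$-factorial klt g-pair and let $L$ be a big divisor on $X$. A sequence of steps of a $(K_X+B+M)$-MMP is finite if
\[ \delta_i(E,L)\leq a_i(E)\qquad\text{for all $i$ and all prime divisors $E$ over $X$.} \]
\end{prop}

\begin{proof}
Set $n:=\dim X$ and $D:=K_X+B+M$. All constants below are independent of $i$ and $E$. Write $L\sim_{\R,Z}A+G$ with $A$ ample and $G\geq0$. By \eqref{eq:delta}, Lemma \ref{lem:basic}(i) and $a_0\leq a_i$, we have $\delta_i(E,A)\leq c_0a_i(E)$ for some $c_0$. Fix a norm on $N^1(X/Z)_\R$. Since $A\pm N$ is nef when $\|N\|$ is small, \eqref{eq:delta} gives $c_1>0$ with
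\begin{equation}\label{eq:norm}
|\delta_i(E,N)|\leq c_1\|N\|\,a_i(E)\qquad\text{for all }N\in N^1(X/Z)_\R .
\end{equation}

\medskip\noindent\emph{Step 1. There is an integer $r>0$ such that $r$ times any integral Weil divisor on any $X_i$ is Cartier.}

Let $X^c$ be a normal projective compactification of $X$, let $H^c$ be very ample on $X^c$, and set $H:=H^c|_X$. Take a projective resolution $W^c\to X^c$ which restricts to a log resolution $W$ of $(X,B+M)$. For $F\in|mH^c|$, the multiplicity of the pullback of $F$ at any point of $W^c$ is bounded by its degree, hence by $c_2m$ for some $c_2$. An effective divisor of multiplicity at most $1$ everywhere on a smooth variety is lc, so $\mult_EF\leq c_2m\,a(E,W,0)$. The coefficients of the crepant boundary on $W$ are at most $1-\varepsilon$ for some $\varepsilon\in(0,1)$, so $\varepsilon\,a(E,W,0)\leq a_0(E)$.

Let $F_i$ be the pushforward of $F|_X$ to $X_i$. With \eqref{eq:norm} we obtain a constant $c_3$ such that
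\[ \mult_EF_i=\mult_EF+m\,\delta_i(E,H)\leq c_3m\,a_i(E)\leq c_3m\,a(E,X_i,0). \]
The last inequality holds because $X_i$ is $\Q$-factorial, $B_i\geq0$ and $\mathbf M\leq\ov{M_i}$.

Suppose that the center of $E$ is a closed point $x\in X_i$, and take $m$ with $mH_i$ Cartier. After trivializing $mH_i$ near $x$, the above bound says that $H^0(X^c,mH^c)$ injects into
\[ \OO_{X_i,x}\big/\{f\mid \ord_Ef>c_3m\,a(E,X_i,0)\}. \]
Comparing dimensions as $m\to\infty$ gives $a(E,X_i,0)^n\vol(\ord_E)\geq c_3^{-n}$. The infimum of the left side over all such $E$ is the local volume $\widehat{\vol}(x,X_i)$; see \cite[Theorem 27]{Liu18} and its proof. By \cite[Corollary 1.4]{XZ21}, the Cartier index of a $\Q$-Cartier Weil divisor at a klt point $x$ is at most $n^n/\widehat{\vol}(x,X_i)$. It is thus at most $(nc_3)^n$, which proves Step 1.

\medskip\noindent\emph{Step 2. The linear forms $\gamma_i$ of Lemma \ref{lem:step} form a finite set.}

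There are finitely many divisorial contractions, so we consider only flips. Fix a closed ball in $N^1(X/Z)_\R$, with center $N^\circ$ and radius $\rho>0$, which consists of ample classes of norm at most $1/c_1$. By \eqref{eq:discrepancy} and \eqref{eq:norm}, the g-pair $(X_j,B_j+M_j+N_j)$ is lc for every $N$ in this ball and every $j$.

The curves contracted by $\theta_i$ span an extremal ray over $Z$, and so do those contracted by $\theta_i^+$. Let $\ell$ and $\ell^+$ be curves of minimal degree in these two rays, and consider the linear forms
\[ N\mapsto N_i\cdot\ell=\gamma_i(N)\,(D_i\cdot\ell),\qquad N\mapsto N_{i+1}\cdot\ell^+=\gamma_i(N)\,(D_{i+1}\cdot\ell^+). \]
They are negative multiples of each other, so one of them, say $u$, satisfies $u(D+N^\circ)\leq0$. By Theorem \ref{thm:foundations}(i) and the minimality of the curves, $u(D+N^\circ+N)\geq-2n$ whenever $\|N\|\leq\rho$. Hence $u(N)\geq-2n$ for all such $N$, that is, $\|u\|\leq2n/\rho$. By Step 1, $u$ takes values in $\frac1r\Z$ on Cartier divisors. There are therefore finitely many possibilities for $u$, and so for $\gamma_i=u/u(D)$.

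\medskip
By Step 2 there is $t>0$ such that $\gamma_i(D+tH)=1+t\gamma_i(H)>0$ for all $i$. The sequence is then an MMP for the klt g-pair $(X,B+M+tH)$. Since $M$ is pseudo-effective, $B+M+tH$ is big, and the sequence is finite by Theorem \ref{thm:big}.
\end{proof}

\section{Restricting an MMP to an lc center}

The following statement contains the essential parts of Theorem \ref{B} (for $s=0$) and of Theorem \ref{C} (for $s=1$, when the log canonicity assumption is automatic).

\begin{thm}\label{thm:key}
Let $(X/Z,B+M)$ be an lc g-pair, let $A$ be ample, and let $s\in\{0,1\}$. A sequence of steps of a $(K_X+B+M+sA)$-MMP is finite if $(X_i,B_i+M_i+A_i)$ is lc for every $i$.
\end{thm}

Until the end of the proof, we suppose that we are given an infinite sequence as in the theorem. For $t\in\{0,1\}$ set
\[ D^t:=K_X+B+M+tA,\qquad D:=D^s . \]
By Lemma \ref{lem:step}(i), \eqref{eq:delta} and \eqref{eq:discrepancy}, $(X_i,B_i+M_i+tA_i)$ is an lc g-pair for both values of $t$. By an \emph{lc center of $X_i$} we mean one for $t=s$. Replacing $A$ in its $\R$-linear equivalence class, we assume that its support contains no lc center of $X$.

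By Lemma \ref{lem:step}(iii), there is $i_0$ such that for $i\geq i_0$ no lc center of $X_i$ is contained in $\Exc\theta_i$. Hence there is a finite set $\mathcal T$ of lc centers of $X$ with two properties. Every map $X\dashrightarrow X_i$ is an isomorphism at the generic point of each $T\in\mathcal T$. For $i\geq i_0$, the strict transforms $T_i$ of these $T$ are exactly the lc centers of $X_i$.

\subsection{Adjunction}

Let $T\in\mathcal T\cup\{X\}$ have positive dimension. Given a finite extension $K$ of $\C(T)$, let $S_i$ be the normalization of $T_i$ in $K$, and put $S:=S_0$.

For an $\R$-Cartier divisor $L$ on $X$, the b-divisor $\ov{L_i}-\ov L$ is defined by an $\R$-Cartier divisor on the normalized graph of $X\dashrightarrow X_i$ which vanishes near the generic point of $T$. It can therefore be pulled back to a model of $S$. For a prime divisor $P$ over $S$, let $\delta_i(P,L)$ be the multiplicity of this pullback along $P$. By \eqref{eq:delta}, $\delta_i(P,\cdot)$ is a linear form on $N^1(X/Z)_\R$ which is non-negative on nef classes. If $T\not\subseteq\Supp L$, then
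\begin{equation}\label{eq:restriction}
\delta_i(P,L)=\mult_P(L_i|_{S_i})-\mult_P(L|_S).
\end{equation}

Parts (i) and (ii) of the next lemma follow \cite[Section 3]{HuHuang26}. Part (iii) will replace the descending chain condition used there.

\begin{lem}\label{lem:adjunction}
One can choose $K$, a nef b-divisor $\mathbf J$ on $S$, and lc g-pairs on $S_i$ with nef part $\mathbf J+t\,\ov{A|_S}$, for all $i\geq0$ and $t\in\{0,1\}$, such that the following hold. We denote the log discrepancies of these g-pairs by $b_i^t(P)$.
\begin{enumerate}[\normalfont (i)]
\item The log canonical divisor is $\R$-linearly equivalent to $D_i^t|_{S_i}$, and
\[ b_i^t(P)=b_0^0(P)-\delta_i(P,D^t). \]
\item For $t=s$, every lc center on $S_i$ maps onto an lc center of $X_i$ of dimension less than $\dim T$.
\item If $P$ is a prime divisor on $S_i$ and $b_i^0(P)\geq\eta>0$, then there is a positive integer $k\leq1/\eta$ such that $k\,\delta_i(P,L)\in\Z$ for all Cartier divisors $L$ on $X$.
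\end{enumerate}
\end{lem}

\begin{proof}
If $T=X$, take $S_i=X_i$ and $\mathbf J=\mathbf M$. Then $\delta_i(P,\cdot)=0$ in (iii), and there is nothing to prove.

Let $T\in\mathcal T$, and fix an lc place $Q$ of $(X,B+M)$ with center $T$. It is an lc place of $(X_i,B_i+M_i+tA_i)$ for all $i$ and $t$. By Lemma \ref{lem:dlt}, there is a $\Q$-factorial dlt crepant model $(Y_i,B_{Y_i}+M_{Y_i})$ of $(X_i,B_i+M_i)$ which extracts only lc places and on which $Q$ is a divisor $Q_i$. Divisorial adjunction \cite[Definition 4.7 and Remark 4.8]{BZ16} gives an lc g-pair $(Q_i,B_{Q_i}+M_{Q_i})$ with
\begin{equation}\label{eq:different}
B_{Q_i}\geq\operatorname{Diff}_{Q_i}(B_{Y_i}-Q_i)\geq0 .
\end{equation}
Let $K$ be the algebraic closure of $\C(T)$ in $\C(Q)$, so that $Q_i\to S_i\to T_i$ is the Stein factorization. Theorem \ref{thm:cbf}, applied to $Q_0\to S$, gives a g-pair on $S$ whose log canonical divisor is $\R$-linearly equivalent to $D^0|_S$. Let $\mathbf J$ be its nef part and $b_0^0$ its log discrepancy function. We \emph{define} $b_i^t$ by the formula in (i).

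Let $W$ be a common log resolution of the g-pairs on $Y_0$ and $Y_i$, and let $Q_W\subseteq W$ be the transform of $Q$. Denote by $\Gamma_i^t$ the crepant boundary of $(X_i,B_i+M_i+tA_i)$ on $W$. Its coefficients are at most $1$, and $\Gamma_i^t-\Gamma_0^0$ is the trace of $\ov{D_i^t}-\ov{D^t}$. Let $\alpha_i^t\geq0$ be the log discrepancy function of the log smooth sub-pair $\big(Q_W,(\Gamma_i^t-Q_W)|_{Q_W}\big)$. For $t=0$ it is that of $(Q_i,B_{Q_i}+M_{Q_i})$. For $P'$ lying over $P$ as in Theorem \ref{thm:cbf}, we have
\[ \alpha_i^t(P')=\alpha_0^0(P')-m(P')\,\delta_i(P,D^t). \]
Therefore
\begin{equation}\label{eq:min}
b_i^t(P)=\min_{P'}\frac{\alpha_i^t(P')}{m(P')}\geq0 .
\end{equation}

Suppose that $P$ is a prime divisor on $S_i$. Choose a prime divisor $P'$ on $Q_i$ which dominates it, and put $m:=m(P')$ and $\beta:=\mult_{P'}B_{Q_i}\geq0$. Since $\delta_i(P,A)\geq0$, we get
\begin{equation}\label{eq:atmostone}
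b_i^1(P)\leq b_i^0(P)\leq\frac{1-\beta}{m}\leq1 .
\end{equation}
So the b-divisor $\mathbf B_i^t$ with coefficients $1-b_i^t(P)$ has effective trace on $S_i$. If $\mathbf K$ is a canonical b-divisor of $S$, then by the definition of $b_i^t$ and by \eqref{eq:restriction},
\[ \mathbf K+\mathbf B_i^t+\mathbf J+t\,\ov{A|_S}\sim_\R\ov{D_i^t|_{S_i}} . \]
Taking traces on $S_i$ gives an lc g-pair with log discrepancies $b_i^t$. This proves (i).

If $b_i^s(P)=0$ for a divisor $P$ over $S$, then $\alpha_i^s(P')=0$ for some $P'$ over $P$, by \eqref{eq:min}. The center of $P'$ on $Q_W$ is then a stratum of the part of $\Gamma_i^s$ with coefficient $1$, so its image in $X_i$ is an lc center. This image is also the image of the center of $P$ on $S_i$. This proves (ii).

For (iii), take $P'$, $m$ and $\beta$ as in \eqref{eq:atmostone}. Then $\beta<1$. We use \eqref{eq:different} and the description of the different in codimension two \cite[16.6 and 16.7]{K+92}. At the generic point of $P'$ the pair $(Y_i,Q_i)$ is plt, and there is an integer $r\geq1$ such that:
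\begin{itemize}
\item $r$ times any integral Weil divisor on $Y_i$ is Cartier there;
\item $\beta\geq1-1/r$;
\item $Q_i$ is the only component of $\lfloor B_{Y_i}\rfloor$ containing $P'$, since another one would add at least $1/r$ to the different.
\end{itemize}
By \eqref{eq:atmostone}, $k:=rm\leq1/\eta$.

Let $L$ be Cartier on $X$. After a linear equivalence, $T\not\subseteq\Supp L$. The pullback of the integral Weil divisor $L_i$ to $Y_i$ has coefficient $0$ along $Q_i$, and no other divisor exceptional over $X_i$ contains $P'$. So this pullback is integral near the generic point of $P'$, and
\[ m\cdot\mult_P(L_i|_{S_i})=\mult_{P'}(L_i|_{Q_i})\in\tfrac1r\Z . \]
As $\mult_P(L|_S)$ is an integer, (iii) follows from \eqref{eq:restriction}.
\end{proof}

\subsection{Special termination}

\begin{proof}[Proof of Theorem \ref{thm:key}]
We show by induction on $\dim T$ that, for each $T\in\mathcal T\cup\{X\}$,
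\[ T_i\cap\Exc\theta_i=\emptyset\qquad\text{for }i\gg0 . \]
For $T=X$ this is the desired contradiction. If $T$ is a point, the claim holds for $i\geq i_0$.

Let $\dim T>0$, and let $\Lambda_i$ be the union of the lc centers of $X_i$ of dimension less than $\dim T$. By induction there is $i_1\geq i_0$ such that $\Lambda_i\cap\Exc\theta_i=\emptyset$ for $i\geq i_1$. These steps are isomorphisms near $\Lambda_i$ and map it onto $\Lambda_{i+1}$.

We use the g-pairs of Lemma \ref{lem:adjunction} with $t=s$. Write $b_i:=b_i^s$, and let $D_{S_i}$ be the log canonical divisor on $S_i$, so that $\ov{D_{S_i}}-\ov{D_{S_{i+1}}}$ has coefficients $b_{i+1}(P)-b_i(P)$. Let $V_i'$ be the normalization of $\theta_i(T_i)$ in $K$, and let $\Sigma_i'\subsetneq V_i'$ be the preimage of $\Sigma_i$. The morphisms
\[ S_i\longrightarrow V_i'\longleftarrow S_{i+1} \]
are isomorphisms over $V_i'\setminus\Sigma_i'$, and $D_{S_{i+1}}$ is ample over $V_i'$. Restricting the divisor in Lemma \ref{lem:step}(ii), we find that
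\begin{equation}\label{eq:monotone}
b_i(P)\leq b_{i+1}(P),\quad\text{with strict inequality if and only if $P$ lies over }\Sigma_i' .
\end{equation}

\medskip\noindent\emph{Step 1. For $i\gg0$, no prime divisor on $S_{i+1}$ lies over $\Sigma_i'$.}

Suppose that $P$ is such a divisor for some $i\geq i_1$. Then
\[ b_{i_1}(P)\leq b_i(P)<b_{i+1}(P)\leq1 . \]
The center of $P$ on $S_{i_1}$ does not map into $\Lambda_{i_1}$. Otherwise its center on $S_i$ would map into $\Lambda_i$, which is disjoint from $\theta_i^{-1}(\Sigma_i)$. By Lemma \ref{lem:adjunction}(ii), this center is contained in no lc center on $S_{i_1}$. Hence $\eta:=b_{i_1}(P)>0$, and by Lemma \ref{lem:basic}(ii) only finitely many divisors $P$ occur in this way.

Fix one of them, and let $I$ be the set of indices $i\geq i_1$ for which it occurs. For $i\in I$, the linear form $\delta_{i+1}(P,\cdot)$ is non-negative on the nef cone of $X$, and
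\[ \delta_{i+1}(P,A)=b_{i+1}^0(P)-b_{i+1}^1(P)\leq1 . \]
As $A$ lies in the interior of the nef cone, these linear forms lie in a bounded set. Moreover $b_{i+1}^0(P)\geq b_{i+1}(P)\geq\eta$. By Lemma \ref{lem:adjunction}(iii), their values on Cartier divisors become integers after multiplication by $\lfloor1/\eta\rfloor!$. So only finitely many linear forms occur, and
\[ b_{i+1}(P)=b_0^0(P)-\delta_{i+1}(P,D) \]
takes finitely many values for $i\in I$. By \eqref{eq:monotone} these values increase strictly with $i\in I$. Thus $I$ is finite.

This proves Step 1. After increasing $i_1$, we may assume that the trace of $\ov{D_{S_i}}$ on $S_{i+1}$ is $D_{S_{i+1}}$ for all $i\geq i_1$.

\medskip\noindent\emph{Step 2. Lifting to a klt MMP.}

Let $i\geq i_1$, and let $(R,\Theta+N)$ be a $\Q$-factorial dlt g-pair with a crepant birational morphism to the g-pair on $S_i$. Here $N$ is the trace of $\mathbf J+s\,\ov{A|_S}$. Put $D_R:=K_R+\Theta+N$. By Lemma \ref{lem:adjunction}(ii), the divisor $\lfloor\Theta\rfloor$ maps into $\Lambda_i$, so it lies over $V_i'\setminus\Sigma_i'$.

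Run a $D_R$-MMP over $V_i'$. Over $V_i'\setminus\Sigma_i'$ the divisor $D_R$ is a pullback, so all steps are isomorphisms over this open set. They are therefore also steps of an MMP for the klt g-pair $(R,\Theta-\lfloor\Theta\rfloor+N)$. Since $R\to V_i'$ is birational, every divisor is big over $V_i'$. By Theorem \ref{thm:big}, the MMP ends with a model $R'$ on which $D_{R'}$ is nef over $V_i'$.

Both $\ov{D_{R'}}$ and $\ov{D_{S_{i+1}}}$ are nef over $V_i'$ and bounded above by $\ov{D_R}=\ov{D_{S_i}}$. The traces of the latter on $R'$ and $S_{i+1}$ are $D_{R'}$ and $D_{S_{i+1}}$. Applying \eqref{eq:neg} over $V_i'$ in both directions gives $\ov{D_{R'}}=\ov{D_{S_{i+1}}}$. As $D_{S_{i+1}}$ is ample over $V_i'$, the map $R'\dashrightarrow S_{i+1}$ is a crepant morphism, and we can repeat the construction. If $T_i$ meets $\Exc\theta_i$, then $\Sigma_i'\neq\emptyset$, so $b_i\neq b_{i+1}$ and $R\dashrightarrow R'$ contains at least one step.

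Suppose that $T_i$ meets $\Exc\theta_i$ for infinitely many $i$. Start from a model $(R,\Theta+N)$ over $S_{i_1}$, which exists by Lemma \ref{lem:dlt}. Since extremal rays over $V_i'$ are extremal over $Z$, we obtain an infinite MMP over $Z$,
\[ R=R_0\dashrightarrow R_1\dashrightarrow\cdots, \]
both for $(R,\Theta+N)$ and for the $\Q$-factorial klt g-pair $(R,\Theta-\lfloor\Theta\rfloor+N)$.

\medskip\noindent\emph{Step 3. This MMP cannot be infinite.}

The divisor $A|_S$ is ample. So if $s=1$, then $N$ is big, and Theorem \ref{thm:big} gives a contradiction.

Let $s=0$. Put $\mathbf A_i:=\ov{A_i|_{S_i}}$. By \eqref{eq:restriction} and Lemma \ref{lem:adjunction}(i),
\begin{equation}\label{eq:Abound}
0\leq\mult_P(\mathbf A_i-\mathbf A_0)=\delta_i(P,A)=b_i^0(P)-b_i^1(P)\leq b_i(P).
\end{equation}
Let $L$ be the pullback of $A_{i_1}|_{S_{i_1}}$ to $R$. It is big because $\ov L=\mathbf A_{i_1}\geq\mathbf A_0$.

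Consider the segment of the lifted MMP which is run over $V_i'$, and put $\gamma:=\gamma_i(A)$. By Lemma \ref{lem:step}(i),
\[ \mathbf A_i-\gamma\,\ov{D_{S_i}}=\mathbf A_{i+1}-\gamma\,\ov{D_{S_{i+1}}}, \]
and this b-divisor is pulled back from $V_i'$. By induction on $i$, it equals $\ov{L_{R_j}}-\gamma\,\ov{D_{R_j}}$ for every model $R_j$ of the segment.

Let $e_j(P)$ be the log discrepancy of the dlt g-pair on $R_j$. It lies between $b_i(P)$ and $b_{i+1}(P)$, say $e_j(P)=(1-\mu)b_i(P)+\mu b_{i+1}(P)$ with $\mu\in[0,1]$. The previous identity then gives
\[ \mult_PL_{R_j}=(1-\mu)\mult_P\mathbf A_i+\mu\mult_P\mathbf A_{i+1}. \]
Using $\ov L\geq\mathbf A_0$ and \eqref{eq:Abound}, we conclude that
\[ \mult_PL_{R_j}-\mult_PL\leq(1-\mu)b_i(P)+\mu b_{i+1}(P)=e_j(P). \]
Removing $\lfloor\Theta\rfloor$ from the boundary can only increase log discrepancies. So Proposition \ref{prop:klt} applies to $(R,\Theta-\lfloor\Theta\rfloor+N)$ and $L$, and the MMP is finite. This contradiction completes the induction.
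\end{proof}

\begin{cor}\label{cor:criterion}
Let $(X/Z,B+M)$ be an lc g-pair and let $A$ be ample. For a sequence of steps of a $(K_X+B+M)$-MMP, define $\tau_i$ as in Theorem \ref{B}. The following are equivalent:
\begin{enumerate}[\normalfont (i)]
\item the sequence is finite;
\item $\inf_i\tau_i>0$;
\item there is $c>0$ such that, for all but finitely many $i$, we have $\delta_i(E,A)\leq c\,a_i(E)$ for every $E$.
\end{enumerate}
\end{cor}

\begin{proof}
The first $i$ steps are steps of a $(K_X+B+M+tA)$-MMP for small $t>0$, so each $\tau_i$ is positive. Thus (i) implies (ii), and (ii) is equivalent to (iii) by \eqref{eq:discrepancy}. If (ii) holds, apply Theorem \ref{thm:key} with $s=0$ to the ample divisor $tA$, where $0<t<\inf_i\tau_i$.
\end{proof}

\section{Proof of Theorem \ref{A}}

We first dispose of the case in which the scaling numbers stay away from zero.

\begin{lem}\label{lem:zero}
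Let $(X/Z,B+M)$ be an lc g-pair. In an infinite $(K_X+B+M)$-MMP with scaling of an admissible divisor $C$, we have $\lim\lambda_i=0$.
\end{lem}

\begin{proof}
Write $C\sim_{\R,Z}A+G$ as in the definition. If the limit is positive, choose $0<\varepsilon<\lim\lambda_i$ such that $(X,B+\varepsilon G+M)$ is lc. The sequence is then an MMP for $K_X+(B+\varepsilon G)+M+\varepsilon A$. This contradicts Theorem \ref{thm:key} with $s=1$.
\end{proof}

\begin{thm}\label{thm:main}
Let $(X/Z,B+M)$ be an lc g-pair and set $D:=K_X+B+M$. Suppose that the g-pair has a weak canonical model in the sense of Birkar-Shokurov, or that $D$ is not pseudo-effective. Let $C$ be an admissible divisor such that $D+C$ is nef. Then a $D$-MMP with scaling of $C$ can be run, every such MMP terminates, and there are only finitely many of them. They end with a minimal model in the first case and with a Mori fiber space in the second.
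\end{thm}

\begin{proof}
Such an MMP can be run by Lemma \ref{lem:admissible}. Suppose that one of them is infinite. Then $\lambda_i>0$ for all $i$, and $\lambda_i\to0$ by Lemma \ref{lem:zero}. By \eqref{eq:scaling},
\begin{equation}\label{eq:below}
\ov{D_i+\lambda_iC_i}\leq\ov{D+\lambda_iC},
\end{equation}
and the left side is nef. So every $D+\lambda_iC$ is pseudo-effective, and hence so is $D$. We are therefore in the first case. Let $Y$ and $a_Y$ be as in Lemma \ref{lem:model}.

We compare $X_i$ and $Y$ in both directions. First, $\ov{D_Y}$ is nef and at most $\ov D$, so its trace on $X_i$ is at most $D_i$. By \eqref{eq:neg} we get $\ov{D_Y}\leq\ov{D_i}$. Thus
\begin{equation}\label{eq:order}
a_0(E)\leq a_i(E)\leq a_Y(E)\qquad\text{for all }E.
\end{equation}
Second, taking traces on $Y$ in \eqref{eq:below} and applying \eqref{eq:neg} gives $\ov{D_i+\lambda_iC_i}\leq\ov{D_Y+\lambda_iC_Y}$. At a prime divisor $E$ over $X$ this reads
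\begin{equation}\label{eq:compare}
a_Y(E)-a_i(E)+\lambda_i\,\delta_i(E,C)\leq\lambda_i\,\delta_Y(E,C).
\end{equation}

By Lemma \ref{lem:model}(ii) we have $\delta_Y(E,C)\leq c_1a_Y(E)$. Write $C\sim_{\R,Z}A+G$ as in the definition of admissibility. By \eqref{eq:delta}, Lemma \ref{lem:basic}(i) and \eqref{eq:order},
\[ \delta_i(E,C)\geq\delta_i(E,A)-\mult_EG\geq\delta_i(E,A)-c_2a_Y(E). \]
The constants $c_1$ and $c_2$ do not depend on $i$ or $E$. With $c:=c_1+c_2$, inequality \eqref{eq:compare} yields
\[ \big(a_Y(E)-a_i(E)\big)+\lambda_i\,\delta_i(E,A)\leq c\lambda_i\,a_Y(E). \]
Both summands on the left are non-negative, so each is bounded by the right side. The second one gives $\delta_i(E,A)\leq c\,a_Y(E)$. The first one gives $a_Y(E)\leq2a_i(E)$ as soon as $c\lambda_i\leq1/2$. Hence
\[ \delta_i(E,A)\leq2c\,a_i(E)\qquad\text{for all $E$ and all $i$ with }c\lambda_i\leq1/2. \]
By Corollary \ref{cor:criterion} the MMP is finite, a contradiction.

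The finite sequences of steps with scaling of $C$ form a tree. It is finitely branching by Lemma \ref{lem:admissible}(ii) and has no infinite branch, so it is finite by K\H onig's lemma. Finally, the steps of an MMP do not affect the pseudo-effectivity of the log canonical divisor, and in the first case $D$ is pseudo-effective by Lemma \ref{lem:model}(i). This gives the last assertion.
\end{proof}

\section{Applications}

\subsection{Generalized pairs polarized by an ample divisor}

\begin{thm}\label{thm:polarized}
Let $(X/Z,B+M)$ be an lc g-pair and let $A$ be ample. Then every $(K_X+B+M+A)$-MMP terminates, with a good minimal model or a Mori fiber space, and there are only finitely many such MMPs.
\end{thm}

\begin{proof}
Termination is Theorem \ref{thm:key} with $s=1$. By Lemma \ref{lem:admissible}(i), on each model we can write $A_i\sim_{\R,Z}H+G$, where $H$ is ample and $G\geq0$ contains no lc center of $(X_i,B_i+M_i+A_i)$. For small $\varepsilon>0$, the g-pair on $X_i$ with boundary $B_i+\varepsilon G$ and nef part $\mathbf M+(1-\varepsilon)\ov A$ is lc, and
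\[ K_{X_i}+B_i+M_i+A_i\sim_{\R,Z}\big(K_{X_i}+B_i+\varepsilon G+M_i+(1-\varepsilon)A_i\big)+\varepsilon H . \]
By Theorem \ref{thm:foundations}, this divisor has finitely many negative extremal rays, and it is semi-ample if it is nef. The finiteness of the set of MMPs follows from K\H onig's lemma.
\end{proof}

\subsection{NQC generalized pairs}

\begin{cor}\label{cor:NQC}
Let $(X/Z,B+M)$ be an NQC lc g-pair. Then every $(K_X+B+M)$-MMP with scaling of an admissible divisor terminates.
\end{cor}

\begin{proof}
By \cite[Corollary 1.2]{HuHuang26}, which rests on the recent existence theorem for minimal models cited there, every MMP with scaling of an ample divisor terminates for an lc pair projective over a normal quasi-projective base. In particular, smooth varieties with relatively pseudo-effective canonical class have relative minimal models in all dimensions. By \cite[Theorem B]{TX23}, this implies that every pseudo-effective NQC lc g-pair has a minimal model. So Theorem \ref{thm:main} always applies.
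\end{proof}

\subsection{Asymptotic orders of vanishing}

For a big $\R$-Cartier divisor $L$ on $X$ and a prime divisor $E$ over $X$, put
\[ \sigma_E(L):=\inf\{\mult_EG\mid 0\leq G\sim_{\R,Z}L\}. \]
This is zero if $L$ is nef and big. For $D$ pseudo-effective and $A$ ample, put $\sigma_E(D):=\lim_{t\to0^+}\sigma_E(D+tA)\in[0,+\infty]$.

\begin{thm}\label{thm:Lipschitz}
Let $(X/Z,B+M)$ be an lc g-pair such that $D:=K_X+B+M$ is pseudo-effective, and let $A$ be ample. Then $(X,B+M)$ has a minimal model if and only if there are $c,t_0>0$ such that
\begin{equation}\label{eq:Lipschitz}
\sigma_E(D)-\sigma_E(D+tA)\leq ct\big(a(E,X,B+M)+\sigma_E(D+tA)\big)
\end{equation}
for all prime divisors $E$ over $X$ and all $t\in(0,t_0]$.
\end{thm}

\begin{proof}
After rescaling $A$, we may assume that $D+A$ is nef. Run a $D$-MMP with scaling of $A$.

Let $L$ be big. If $0\leq G\sim_{\R,Z}L$, then $\mult_EG=\mult_EG_i-\delta_i(E,L)$, so $\sigma_E(L)\geq-\delta_i(E,L)$. Taking $L=D+tA$ and letting $t\to0$, we get
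\begin{equation}\label{eq:sigma1}
\sigma_E(D)\geq-\delta_i(E,D).
\end{equation}
If moreover $\ov{L_i}\leq\ov L$, then every effective divisor in the class of $L_i$ is the pushforward of such a $G$, and so $\sigma_E(L)=\sigma_E(L_i)-\delta_i(E,L)$. In view of \eqref{eq:scaling}, and with $\lambda_{-1}:=1$, this gives
\begin{equation}\label{eq:sigma2}
\sigma_E(D+tA)=-\delta_i(E,D)-t\,\delta_i(E,A)\qquad\text{for }t\in[\lambda_i,\lambda_{i-1}],\ t>0.
\end{equation}
For these $t$, the bracket in \eqref{eq:Lipschitz} equals $a_i(E)-t\,\delta_i(E,A)$.

Suppose that a minimal model exists. By Theorem \ref{thm:main}, the MMP ends at some $X_m$ with $\lambda_m=0$. By \eqref{eq:sigma2}, the left side of \eqref{eq:Lipschitz} equals $t\,\delta_m(E,A)$ for $0<t\leq\lambda_{m-1}$. Fix $0<\tau<\tau_m$, so that $\tau\delta_m(E,A)\leq a_m(E)$ for all $E$. Then \eqref{eq:Lipschitz} holds with $c=2/\tau$ and $t_0=\min\{\lambda_{m-1},\tau/2\}$.

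Conversely, suppose that \eqref{eq:Lipschitz} holds and that the MMP is infinite. By Lemma \ref{lem:zero}, we have $0<\lambda_i\leq t_0$ for $i\gg0$. For these $i$, \eqref{eq:sigma1} and \eqref{eq:sigma2} give
\[ \lambda_i\,\delta_i(E,A)\leq\sigma_E(D)-\sigma_E(D+\lambda_iA)\leq c\lambda_i\,a_i(E)\qquad\text{for all }E. \]
This contradicts Corollary \ref{cor:criterion}. So the MMP terminates, and it ends with a minimal model because $D$ is pseudo-effective.
\end{proof}

\end{document}
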